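\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\pb}{\mathbb{P}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\seq}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A short computation of Bott-Chern classes on $\mathbb{P}(E)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
\textit{We give a short proof of Mourougane's formula for the Bott-Chern
classes of the relative Euler sequence on $\pb(E)$, for an arbitrary
hermitian holomorphic vector bundle $(E,h)$. It rests on one pointwise
identity: for a line subbundle, the Whitney product formula becomes exact
for Chern forms once the factor of the line is corrected by a term built
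from the resolvent of the curvature.}%
\footnote{Key words: Bott-Chern classes, Euler sequence, Chern forms,
Whitney formula.\\ MSC: 32L10, 14G40}

\section*{Introduction}

Manifolds are complex and vector bundles are holomorphic; we make no
compactness or K\"ahler assumption. If $(V,h)$ is a hermitian vector bundle
on a manifold $Y$, with Chern connection $\nabla$, we write
$$\Theta(V,h):=\frac{i}{2\pi}\nabla^2,\qquad
c_t(V,h):=\det\big(I+t\Theta(V,h)\big),\qquad \tau:=\frac{it}{2\pi},$$
and we omit $h$ when the metric is clear. To an exact sequence
$\seq=(0\to S\to V\to Q\to 0)$ of hermitian bundles are attached Bott-Chern
classes $\widetilde{c_{d+1}}(\seq)$ in $A^{d,d}(Y)/(\im d'+\im d'')$. Their
generating polynomial
$\widetilde{c_t}(\seq)=\sum_{d\geq 0}t^d\,\widetilde{c_{d+1}}(\seq)$ is
defined by three properties (\cite[Theorem 1.29]{bgs},
\cite[Theorem 1.2.2]{gs}):
\begin{itemize}
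\item[(A1)] $c_t(V)-c_t(S)c_t(Q)=-\tau\,d'd''\widetilde{c_t}(\seq)$;
\item[(A2)] $\widetilde{c_t}(\seq)=0$ when $V$ is the holomorphic and
  orthogonal direct sum of $S$ and $Q$;
\item[(A3)] $\widetilde{c_t}$ commutes with pull-back by holomorphic maps.
\end{itemize}

\bigskip
These classes originate in the work of Bott and Chern~\cite{bc}, who
represented them by an integral along a path of connections. Explicit values
are needed in Arakelov geometry. For projective spaces they are due to Gillet
and Soul\'e~\cite{gs}, and for flat or projectively flat $V$ we refer to
Tamvakis~\cite{tam}.

\bigskip
Let now $(E,h)$ be any hermitian vector bundle on a manifold $X$, and let
$\pi:\pb(E)\to X$ be the bundle of lines in $E^\star$. In the relative Euler
sequence
$$(\Sigma)\qquad 0\to\oc_E(-1)\to\pi^\star E^\star\to T\to 0,\qquad
T=T_{\pb(E)/X}\otimes\oc_E(-1),$$
the two ends receive the induced and the quotient metric. Put
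$\alpha:=\Theta(\oc_E(1),h)$ and, at a point $(x,[a^\star])$ of $\pb(E)$,
$$\Theta^qa^\star:=
\frac{\langle\pi^\star\Theta(E^\star,h)^qa^\star,a^\star\rangle}
{\|a^\star\|^2},\qquad
\Theta_t:=\sum_{q\geq 0}(-t)^q\,\Theta^qa^\star.$$
With $\mathcal{H}_k=1+\frac12+\dots+\frac1k$, put
$$H(\xi):=\sum_{k\geq 1}\mathcal{H}_k\,\xi^k=-\frac{\ln(1-\xi)}{1-\xi}.$$
The purpose of this note is a new proof of the following result.

\bigskip
\noindent\textbf{Main theorem} (Mourougane~\cite{mou})\textbf{.}
\textit{A representative of $\widetilde{c_t}(\Sigma,h)$ is
$$-H\left(t\alpha\Theta_t+1-\Theta_t
+t\Theta_t\frac{i}{2\pi}d'd''\ln\Theta_t\right)
\Theta_t\,\pi^\star c_t(E^\star,h).$$}

The proof in~\cite{mou} has three stages. It establishes the integral formula
of Bott and Chern. It expands the integrand along cycles of permutations,
which gives a formula in coordinates (Theorem~1 there). It then converts this
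formula into an intrinsic one, by means of normal frames, an
inclusion-exclusion argument and a resummation (Sections~4 and~5 there).

The closest later work is that of Pingali and Takhtajan~\cite{pt}. They
evaluate the Bott-Chern integral in closed form for any line subbundle
(Proposition~3 there), and they point out that this gives Theorem~1
of~\cite{mou} without the combinatorics of the second stage. Their tool is a
determinant identity for odd forms, which we also use (Lemma~\ref{lem:det}).

\bigskip
Our proof goes through none of the three stages. We show that
$$\pi^\star c_t(E^\star,h)
=\big(1-t\alpha-\tau\,d'd''\ln\Theta_t\big)\,c_t(T,h)$$
as forms, and likewise for any line subbundle of a hermitian bundle. The point
is that $\Theta_t$ is a matrix coefficient of the resolvent of the curvature.
The resolvent is parallel, so $\Theta_t$ can be differentiated without being
expanded. Given this identity, the form in the theorem is $c_t(T,h)$ times a
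logarithm, and (A1)--(A3) are immediate. The standard uniqueness argument for
Bott-Chern classes, which we include, ends the proof. We obtain at the same
time the shorter representative
$$c_t(T,h)\,\ln\big((1-t\alpha)\Theta_t\big).$$
To our knowledge the identity and this representative are new. The last
section is not needed for the proof. It shows, among other things, that the
form of the main theorem is equal to the Bott-Chern integral itself, and not
only modulo $\im d'+\im d''$.

\tableofcontents

\section{Recognizing Bott-Chern forms}
\label{sec:unique}

We compute in the commutative ring $\ac(Y):=\bigoplus_k t^kA^{k,k}(Y)$. Its
elements without constant term are nilpotent. An element whose constant term
is a positive function therefore has an inverse and a logarithm, given by
finite series, and the rules $\ln(ab)=\ln a+\ln b$ and $d\ln a=a^{-1}da$ hold.
Products of forms are wedge products.

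By a \emph{line sequence} we mean an exact sequence
$\seq=(0\to L\to V\to Q\to 0)$ in which $L$ has rank one, $V$ is hermitian,
and $L$, $Q$ carry the induced and the quotient metric. The uniqueness proof
of~\cite{bgs,gs} stays within this class, as we now check.

\begin{lemma}\label{lem:unique}
Suppose that a form $\varphi(\seq)\in\ac(Y)$ is attached to every isomorphism
class of line sequences $\seq$ on every manifold $Y$, and that $\varphi$
satisfies \textup{(A1)--(A3)}. Then $\varphi(\seq)$ represents
$\widetilde{c_t}(\seq)$.
\end{lemma}

\begin{proof}
Pull $\seq$ back to $Y\times\pb^1$ and let $\zeta$ be a section of
$\oc_{\pb^1}(1)$ vanishing only at $\infty$. The bundle
$$W:=\big(V\oplus L(1)\big)\big/\{(\ell,-\ell\otimes\zeta):\ell\in L\}$$
sits in an exact sequence $\seq'=(0\to L(1)\to W\to Q\to 0)$, which restricts
to $\seq$ on $Y\times\{0\}$ and splits holomorphically on $Y\times\{\infty\}$.
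By a partition of unity, choose a metric on $W$ which is that of $V$ over $0$
and makes the splitting orthogonal over $\infty$. This makes $\seq'$ a line
sequence.

Let $\eta$ be a form representing $\widetilde{c_t}(\seq')-\varphi(\seq')$.
By (A1), $d'd''\eta=0$. The Poincar\'e-Lelong formula on $\pb^1$ gives,
modulo $\im d'+\im d''$ on $Y$,
$$\eta|_{Y\times\{0\}}-\eta|_{Y\times\{\infty\}}\equiv
\int_{\pb^1}\ln|z|^2\,\frac{i}{2\pi}d'd''\eta=0,$$
because the terms of $d'd''\eta$ that involve a derivative along $Y$ integrate
to $d'$-exact or $d''$-exact forms. By (A2) and (A3), the left-hand side
represents $\widetilde{c_t}(\seq)-\varphi(\seq)$.
\end{proof}

\section{A curvature identity}
\label{sec:identity}

We need the following identity, which is used in~\cite[Section 3.3]{pt}.

\begin{lemma}\label{lem:det}
Let $D$ be an invertible matrix over $\ac(Y)$, $v$ a column of $(1,0)$-forms
and $w$ a row of $(0,1)$-forms. Then
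$$\det(D+\tau\,vw)=\frac{\det D}{1+\tau\,wD^{-1}v}.$$
\end{lemma}

\begin{proof}
Odd forms anticommute, so $\tr\big((vwD^{-1})^k\big)=-(wD^{-1}v)^k$ for
$k\geq1$. Hence
$\ln\det(I+\tau vwD^{-1})=\tr\ln(I+\tau vwD^{-1})=-\ln(1+\tau wD^{-1}v)$.
\end{proof}

\bigskip
Consider a line sequence, with $V$ of rank $r$ and with Chern connection
$\nabla$. Let $s$ be a local holomorphic frame of $L$, and set
$$M:=I+\tau\nabla^2,\qquad
\Theta_t:=\frac{\langle M^{-1}s,s\rangle}{\|s\|^2},\qquad
\lambda_t:=c_t(L)-\tau\,d'd''\ln\Theta_t.$$
The forms $\Theta_t$ and $\lambda_t$ do not depend on $s$. They belong to
$\ac(Y)$ and have constant term $1$. Since
$M^{-1}=\sum_q(-t)^q\Theta(V)^q$, the notation $\Theta_t$ agrees with that of
the introduction.

Complete $e_1=s/\|s\|$ to a smooth unitary frame $e_1,\dots,e_r$ of $V$.
The connection matrix is (see \cite[Chapter I, \S6]{kob})
$$A=\begin{pmatrix}A_L&-\beta^\star\\ \beta&A_Q\end{pmatrix},\qquad
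\beta_j=\frac{\langle\nabla s,e_j\rangle}{\|s\|}\quad(2\leq j\leq r),$$
where $A_L$ and $A_Q$ are the matrices of the Chern connections of $L$ and
$Q$, and $\beta^\star$ is the conjugate transpose of the column $\beta$ of
$(1,0)$-forms. Let $D:=(M_{jk})_{2\leq j,k\leq r}$. The lower right block of
$dA+A\wedge A$ is $\nabla_Q^2-\beta\beta^\star$, and $\Theta_t=(M^{-1})_{11}$
is given by Cramer's rule. Thus
\begin{equation}\label{eq:blocks}
c_t(Q)=\det(D+\tau\beta\beta^\star),\qquad \det D=\Theta_t\,c_t(V).
\end{equation}

\begin{prop}\label{prop:whitney}
For every line sequence, $c_t(V)=\lambda_t\,c_t(Q)$.
\end{prop}

\begin{proof}
By \eqref{eq:blocks} and Lemma~\ref{lem:det}, we have
$c_t(Q)=\Theta_t\,c_t(V)/(1+\tau\beta^\star D^{-1}\beta)$. It is therefore
enough to prove that
\begin{equation}\label{eq:key}
\lambda_t\Theta_t=1+\tau\beta^\star D^{-1}\beta.
\end{equation}

Let $s^\star$ be the section $\langle\,\cdot\,,s\rangle$ of $V^\star$.
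Define an even form $N$ and an even $V^\star$-valued form $\sigma$ by
$$N:=s^\star M^{-1}s=\|s\|^2\Theta_t,\qquad \sigma:=N^{-1}s^\star M^{-1}.$$
As $c_t(L)=1+\tau\,d''d'\ln\|s\|^2$, we have $\lambda_t=1+\tau\,d''d'\ln N$.
By the Bianchi identity, $M$ and $M^{-1}$ are parallel. Since $s$ is
holomorphic, $\nabla s$ has type $(1,0)$ and
$\nabla s^\star=\langle\,\cdot\,,\nabla s\rangle$ has type $(0,1)$. So
$d'N=s^\star M^{-1}\nabla s$, and we have the three relations
$$\sigma s=1,\qquad N\sigma M=s^\star,\qquad d'\ln N=\sigma\nabla s.$$

We apply $d''$ to each of them, using $d''s=0$ and $d''M=0$, and read the
results at a given point in the frame $(e_j)$. After multiplying $s$ by a
constant, we may assume that $s=e_1$, and so $N=\Theta_t$, at this point.
\begin{itemize}
\item The first relation gives $(d''\sigma)e_1=0$. Hence
  $d''\sigma=(0,\gamma)$ for some row $\gamma$ of length $r-1$.
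\item The second gives $(d''N)\,\sigma M+N(d''\sigma)M
  =\langle\,\cdot\,,\nabla s\rangle$. Evaluate this on $e_2,\dots,e_r$,
  where $\sigma M=N^{-1}s^\star$ vanishes. We get
  $\Theta_t\,\gamma D=\beta^\star$.
\item The third gives $d''d'\ln N=\sigma\nabla^2s+(d''\sigma)\nabla s
  =\sigma\nabla^2s+\gamma\beta$.
\end{itemize}
Since $1+\tau\sigma\nabla^2s=\sigma Ms=\Theta_t^{-1}$, it follows that
$$\lambda_t=\Theta_t^{-1}+\tau\gamma\beta
=\Theta_t^{-1}\big(1+\tau\beta^\star D^{-1}\beta\big),$$
which is \eqref{eq:key}.
\end{proof}

At $t=0$, the form $\sigma$ is the section of $V^\star$ of minimal norm with
$\sigma s=1$. That section is used by Andersson~\cite[Section 4]{and} in his
formulas for the Chern form of $Q$.

\section{On the generating polynomial}
\label{sec:proof}

\begin{theo}\label{theo:line}
For every line sequence $\seq$, each of the forms
$$c_t(Q)\ln\big(\lambda_t\Theta_t\big)\qquad\text{and}\qquad
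c_t(Q)\ln\big(c_t(L)\Theta_t\big)$$
represents $\widetilde{c_t}(\seq)$.
\end{theo}

\begin{proof}
Let $\mu$ stand for either $\lambda_t$ or $c_t(L)$, and let
$\varphi:=c_t(Q)\ln(\mu\Theta_t)$. Both $\mu$ and $c_t(Q)$ are killed by $d'$
and by $d''$. With Proposition~\ref{prop:whitney}, this gives (A1):
$$-\tau\,d'd''\varphi=-c_t(Q)\,\tau\,d'd''\ln\Theta_t
=c_t(Q)\big(\lambda_t-c_t(L)\big)=c_t(V)-c_t(L)c_t(Q).$$
If $V=L\oplus Q$ holomorphically and orthogonally, then $Ms=c_t(L)s$. So
$\Theta_t=c_t(L)^{-1}$ is closed, $\mu=c_t(L)$ and $\varphi=0$. This is (A2).
Finally (A3) holds because curvature forms commute with pull-back. We conclude
by Lemma~\ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of the main theorem]
For the Euler sequence, $c_t(L)=1-t\alpha$, so the argument of $H$ in the
statement is $1-\lambda_t\Theta_t$. By Proposition~\ref{prop:whitney},
$$-H(1-\lambda_t\Theta_t)\,\Theta_t\,\pi^\star c_t(E^\star,h)
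=\frac{\pi^\star c_t(E^\star,h)}{\lambda_t}\ln(\lambda_t\Theta_t)
=c_t(T,h)\ln(\lambda_t\Theta_t).$$
This form represents $\widetilde{c_t}(\Sigma,h)$ by Theorem~\ref{theo:line}.
\end{proof}

\section{Special cases and comparisons}

\subsection{On flat bundles}
If $(E,h)$ is flat, then $\Theta_t=1$. Proposition~\ref{prop:whitney} becomes
the familiar relation $(1-t\alpha)c_t(T,h)=1$, and the main theorem becomes
the formula $\widetilde{c_{d+1}}=-\mathcal{H}_d\,\alpha^d$
of~\cite[Proposition 5.3]{gs}.

\subsection{On low degrees}
For the Euler sequence, the second form of Theorem~\ref{theo:line} is the
product of
$c_t(T,h)=1+t\big(\alpha+\pi^\star c_1(E^\star,h)\big)+O(t^2)$ and
$$\ln\big((1-t\alpha)\Theta_t\big)=-t(\alpha+\Theta^1a^\star)
+t^2\Big(\Theta^2a^\star-\tfrac12(\Theta^1a^\star)^2-\tfrac12\alpha^2\Big)
+O(t^3).$$
Thus $\widetilde{c_1}=0$, $\widetilde{c_2}=-\alpha-\Theta^1a^\star$ and
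$$\widetilde{c_3}=
-\big(\alpha+\pi^\star c_1(E^\star,h)\big)(\alpha+\Theta^1a^\star)
-\tfrac12\alpha^2-\tfrac12(\Theta^1a^\star)^2+\Theta^2a^\star.$$
These are the expressions reached in~\cite[Section 6.2]{mou} after exact terms
have been discarded.

\subsection{On the integral of Bott and Chern}
The representative from which~\cite{mou} starts is
$\int_0^1\big(\Phi(u)-\Phi(0)\big)\frac{du}{u}$, where, in our notation,
$$\Phi(u)=\det\big((1-u)(I+\tau\nabla_Q^2)+uD\big)
=\det\big(D+(1-u)\tau\beta\beta^\star\big).$$
As in~\cite{pt}, we evaluate it with Lemma~\ref{lem:det}. Put
$\xi:=1-\lambda_t\Theta_t$. By \eqref{eq:blocks} and \eqref{eq:key},
$$\Phi(u)=\frac{\Theta_t\,c_t(V)}{1-(1-u)\xi}.$$
Since $\int_0^1\big((1-u)^k-1\big)\frac{du}{u}=-\mathcal{H}_k$, we obtain
$$\int_0^1\frac{\Phi(u)-\Phi(0)}{u}\,du=-H(\xi)\,\Theta_t\,c_t(V).$$
So the form of the main theorem is exactly the Bott-Chern integral. A reader
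who takes this integral as the definition of $\widetilde{c_t}$ needs only
Section~\ref{sec:identity} and the present paragraph.

\end{document}
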